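# On the cost of time-parallel optimal control for dissipative equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** ParaDiag preconditioners solve tracking-type optimal-control problems in a number of iterations that depends on neither the discretization nor the regularization. For terminal-cost objectives and partial observation, comparable guarantees have relied on parabolic structure. We treat all dissipative linear equations, including advection-dominated and hyperbolic ones. First, a W-cycle over shrinking time horizons solves the terminal-cost problem at the cost of $O(\log(1/\varepsilon))$ simulations, uniformly in all parameters and even with time-dependent coefficients. Second, for constant coefficients we determine, up to an absolute constant, how many parallel rounds of shifted solves this problem requires. The number is bounded for parabolic equations. For general dissipative equations on $L$ time steps and small regularization, it is of order $L^{1/4}$ with implicit Euler and $L^{1/2}$ with Crank–Nicolson. Third, we solve problems with an arbitrary observation operator, or an arbitrary control operator, using $L$ spatial solves in $\sqrt L$ rounds up to logarithmic factors. No observability or controllability condition is needed.

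## 1. Introduction

Our subject is the space-discretized problem

$$\min_{y,u}J(y,u)\quad\text{such that}\quad y'=-Ky+u,\quad y(0)=y_{\rm init},\tag{1.1}$$

on $[0,T]$. We assume only that the equation is *dissipative*, meaning that $K\in\mathbb C^{M\times M}$ satisfies $K+K^*\succeq0$. This covers diffusion, incompressible transport at any Péclet number, and energy-stable discretizations of symmetric hyperbolic systems. With a regularization parameter $\gamma>0$, the two standard objectives are

$$J=\frac\gamma2\int_0^T\|u\|^2\,dt+\begin{cases}\frac12\int_0^T\|y-y_{\rm d}\|^2\,dt&\text{(tracking)},\\ \frac12\|y(T)-y_{\rm target}\|^2&\text{(terminal cost)}.\end{cases}\tag{1.2}$$

ParaDiag methods replace the time-stepping matrix by an alpha-circulant one, which the FFT splits into independent spatial problems [10, 20]. For tracking they are well understood. The matching strategy of [19] leads to time-parallel solvers with parameter-independent convergence [8, 14, 15].

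Much less is known about terminal cost. Bouillon, Samaey, and Meerbergen [5] introduced a ParaDiag preconditioner for this objective and computed its eigenvalues for self-adjoint $K$. These grow like $1/\gamma$, and ParaOpt [9] has difficulties in the same regime. The authors of [5] ask for a better terminal-cost preconditioner, and for a treatment of hyperbolic equations and other time discretizations. Their experiments also suggest that the good scaling of the self-adjoint case extends to other $K$. We address these questions in three steps.

- Section 2 shows that **terminal-cost control is no more expensive than simulation**. For every dissipative $K$, possibly time-dependent, we give a preconditioner with condition number at most $5$ that costs about three forward and three backward sweeps (Theorem 2.3).
- Section 3 finds the **parallel complexity** of the problem for constant $K$. It is $\Theta(\sqrt\kappa\log(1/\varepsilon))$ rounds of shifted solves, for an explicit $\kappa$ that depends on the numerical range of $K$, on $T/\gamma$, and on the time discretization (Theorems 3.1 and 3.2). Weak scalability holds for all sectorial $K$ and fails, in the worst case, for dissipative ones.
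- Section 4 extends the method to **arbitrary observation or arbitrary control operators**, at nearly linear cost (Theorem 4.1).

Section 5 lists open questions, and the longer proofs are in the appendices.

The closest earlier results concern the heat equation. Mardal, Sogn, and Takacs [16] obtain a $\gamma$-robust, time-parallel preconditioner for limited observation. It rests on the equivalence of $\|y_t-\Delta y\|^2$ with $\|y_t\|^2+\|\Delta y\|^2$, which has no uniform analogue when advection dominates. Garai [11] analyzes a continuous ParaDiag iteration with a terminal cost, one Laplacian eigenmode at a time. Beigl, Sogn, and Zulehner [4] also cover hyperbolic equations, by reducing the optimality system to a positive definite space-time problem. Section 4 gives a fast solver for problems of that type with first-order dynamics. Multilevel methods for reduced Hessians, such as [3], coarsen the mesh, whereas ours keeps the mesh and shortens the horizon.

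## 2. ParaDiag for terminal-cost objectives

This section reduces the problem to a system with the controllability Gramian, compares Gramians of different horizons, and turns that comparison into a preconditioner. Here $K$ may depend on time. Throughout, $\lesssim$ and $\simeq$ hide absolute constants, also between positive semidefinite matrices.

### 2.1. Existing methods and their cost

We take $L$ steps of size $\tau=T/L$ with the $\theta$-method, $\frac12\le\theta\le1$. Implicit Euler is $\theta=1$ and Crank–Nicolson is $\theta=\frac12$. With $v_l=\tau u_l$, the scheme is

$$E_ly_l-F_{l-1}y_{l-1}=v_l,\qquad E_l=I+\theta\tau K_l,\quad F_l=I-(1-\theta)\tau K_l.$$

Dissipativity gives $\|E_lx\|\ge\max\{\|x\|,\|F_lx\|\}$. Hence $\Psi_l=E_l^{-1}$ and $\Phi_l=F_lE_l^{-1}$ are contractions, and $z_l=E_ly_l$ obeys

$$z_l=\Phi_{l-1}z_{l-1}+v_l.$$

After subtracting the uncontrolled trajectory, we may assume $y_{\rm init}=0$. We call the resulting target $b$. The terminal-cost objective becomes

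$$2J=\|y_L-b\|^2+g\|v\|^2,\qquad g=\gamma/\tau.$$

Let $U_t$ map the controls of the last $t$ steps to $y_L$, starting from the zero state. Its Gramian $W_t=U_tU_t^*$ satisfies $W_t\preceq tI$. The optimal control and cost are given by

$$v^\star=U_L^*p^\star,\qquad Ap^\star=b,\qquad A=gI+W_L,\qquad 2J^\star=g\,b^*A^{-1}b.\tag{2.1}$$

This is the penalized Hilbert uniqueness method [12]. We call a control *$\varepsilon$-accurate* if

$$\|v-v^\star\|^2\le\varepsilon^2\,b^*A^{-1}b.$$

In words, the control cost of the error is at most $\varepsilon^2J^\star$. This holds for $v=U_L^*p$ whenever $\|p-p^\star\|_A\le\varepsilon\|p^\star\|_A$. It is implied by $J(v)\le(1+\varepsilon^2)J^\star$, and it implies $J(v)\le(1+(1+T/\gamma)\varepsilon^2)J^\star$.

We count *solves*, which are products of a vector with $K_l$, $K_l^*$, or the inverse of a shifted version of either. A *round* is a batch of independent solves. Linear combinations, inner products, and FFTs in time are not counted, and arithmetic is exact. One simulation costs $L$ solves, and one product with $W_t$ costs $2t$. The conjugate gradient method (CG) on (2.1) takes $O(\sqrt{1+T/\gamma}\,\log(1/\varepsilon))$ iterations of two simulations each.

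For constant $K$, ParaDiag parallelizes these products. Replacing the initial condition $z_{L-t}=0$ by $z_{L-t}=\alpha z_L$, with $0<\alpha<1$, changes $U_t$ into

$$U_{t,\alpha}=(I-\alpha\Phi^t)^{-1}U_t.$$

An FFT reduces a product with $U_{t,\alpha}$ to one round of $t$ solves, with the matrices $E-\zeta F$ for $\zeta^t=\alpha$ [10]. The adjoint is handled in the same way. The blocks $\Psi\Phi^k$ of $U_t$ commute with the contraction $\Phi^t$, so

$$(1+\alpha)^{-2}W_t\preceq U_{t,\alpha}U_{t,\alpha}^*\preceq(1-\alpha)^{-2}W_t,\qquad\|(U_{t,\alpha}-U_t)^*p\|\le\frac{\alpha}{1-\alpha}\|U_t^*p\|.\tag{2.2}$$

Using $U_{L,\alpha}$ in (2.1) therefore changes the accuracy by only $O(\alpha)$. With $\alpha$ a small multiple of $\varepsilon$, we may regard products with $U_L$ and $U_L^*$ as taking one round.

### 2.2. Comparing time horizons

The basic observation is that a Gramian grows at most linearly with the horizon. We include running costs in the statement, as Section 4 will need them.

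**Lemma 2.1.** *Let $\Phi_l$ be contractions and $Q_l\succeq0$. For $1\le t\le L$, let $H_t$ be the matrix of the form*

$$H_t(z)=\sum_{l=L-t+1}^{L}\left(\|z_l-\Phi_{l-1}z_{l-1}\|^2+z_l^*Q_lz_l\right),\qquad z_{L-t}=0,\tag{2.3}$$

*and let $Y_t$ be the last diagonal block of $H_t^{-1}$. Then*

$$Y_s\preceq Y_t\preceq\frac ts\,Y_s\qquad(s\le t).$$

*The same inequalities hold for $W_t$.*

*Proof.* If $H=\mathcal A^*\mathcal A$ is invertible, then $f^*H^{-1}f=\min\{\|w\|^2:\mathcal A^*w=f\}$. Hence $x^*Y_tx$ is the minimum of

$$\sum_{l=L-t+1}^L\left(\|p_l\|^2+\|q_l\|^2\right)$$

subject to $p_L=x-Q_L^{1/2}q_L$ and $p_l=\Phi_l^*p_{l+1}-Q_l^{1/2}q_l$ for $l<L$. Restricting a feasible sequence to its last $s$ steps gives $Y_s\preceq Y_t$.

Conversely, take the minimizer for horizon $s$, and let $j$ be an index at which $\|p_j\|$ is smallest. Then $\|p_j\|^2\le x^*Y_sx/s$. Keep the sequence for $l\ge j$, and continue it with $q_l=0$ for all $L-t<l<j$. The new states have norm at most $\|p_j\|$. So none of the original $s$ terms increases, and each of the $t-s$ additional terms is at most $x^*Y_sx/s$.

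Finally, $W_t=\Psi_LY_t\Psi_L^*$ when all $Q_l$ vanish. ∎

Switching controls at a step of least cost is a familiar device in model predictive control [13].

### 2.3. A new preconditioner

By Lemma 2.1, a horizon that is $r$ times shorter gives a preconditioner with condition number $r$. Chebyshev acceleration removes this factor in about $\sqrt r$ steps, each of which is $r$ times cheaper. We apply this recursively, using the polynomial stabilization of Axelsson and Vassilevski [2]. In this paper, preconditioners $P$ are approximate *inverses*.

**Lemma 2.2.** *Let $A_0,\dots,A_N$ and $P_N$ be positive definite. Suppose that $A_{k+1}\preceq A_k\preceq r_kA_{k+1}$ and that $P_NA_N$ has spectrum in $[1/c_N,1]$. For $k=N-1,\dots,0$, define*

$$\delta_k=\frac1{r_kc_{k+1}},\qquad c_k=\frac{r_kc_{k+1}+3}4,\qquad\bar P=\frac{P_{k+1}}{r_k},\qquad P_k=\frac{4\left((1+\delta_k)\bar P-\bar PA_k\bar P\right)}{(1+\delta_k)^2}.$$

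*Then $P_0$ is positive definite and $P_0A_0$ has spectrum in $[1/c_0,1]$, where*

$$c_0=4^{-N}r_0\cdots r_{N-1}\,c_N+\frac34\sum_{k=0}^{N-1}4^{-k}r_0\cdots r_{k-1}.\tag{2.4}$$

*If only matrices $\widetilde A_k$ with $A_k\preceq\widetilde A_k\preceq(1+\eta)A_k$ are available, the same recursion gives condition number at most $(1+\eta)^{2N+2}c_0$.*

*Proof.* By induction, $\bar PA_k$ has spectrum in $[\delta_k,1]$. The polynomial $4x(1+\delta)^{-2}(1+\delta-x)$ maps $[\delta,1]$ onto $[4\delta/(1+\delta)^2,1]$. For $\delta\le1$ we have $(1+\delta)^2/(4\delta)\le(\delta^{-1}+3)/4$. So $P_kA_k$ has spectrum in $[1/c_k,1]$, and the Hermitian matrix $P_k$ is positive definite. Unrolling the recurrence for $c_k$ gives (2.4).

For the last claim, apply the result to the matrices $(1+\eta)^{N-k}\widetilde A_k$, with $(1+\eta)^2r_k$, $(1+\eta)c_N$, and $P_N/(1+\eta)$ in place of $r_k$, $c_N$, and $P_N$. Returning to $A_0$ costs one more factor $1+\eta$. ∎

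Let $N\ge0$ be the smallest integer with $4^N\ge T/(\gamma+\tau)=L/(g+1)$, and put

$$t_k=\lceil L/3^k\rceil,\qquad A_k=gI+W_{t_k},\qquad r_k=\frac{t_k}{t_{k+1}},\qquad\Gamma=\sqrt g\,I+\Psi_L,\qquad c_N=2\,\frac{g+t_N}{g+1}.$$

> **Algorithm 1** (horizon W-cycle).
>
> **Input:** a level $k$ and a vector $f$. **Output:** $P_kf$.
>
> 1. If $k=N$, return $(2/c_N)(\Gamma\Gamma^*)^{-1}f$.
> 2. Compute $x=P_{k+1}f/r_k$ recursively.
> 3. Compute $A_kx$ by a backward and a forward sweep over the last $t_k$ steps.
> 4. Compute $x'=P_{k+1}(A_kx)/r_k$ recursively.
> 5. Return $4((1+\delta_k)x-x')/(1+\delta_k)^2$.

**Theorem 2.3.** *Let $K_l+K_l^*\succeq0$ for all $l$, and let $T$, $\gamma$, $L$, and $\theta\in[\frac12,1]$ be arbitrary.*

*(a) The condition number of $P_0A$ is at most $5$, and a product with $P_0$ costs at most $6L+8\sqrt L$ solves. Preconditioned CG thus finds an $\varepsilon$-accurate control with $O(L\log(1/\varepsilon))$ solves.*

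*(b) If $K$ is constant, these solves can be arranged in $O\big(\sqrt{1+T/(\gamma+\tau)}\,\log(1/\varepsilon)\big)$ rounds.*

*Proof.* (a) Since $\Psi_L+\Psi_L^*\succeq0$ and $W_1=\Psi_L\Psi_L^*$, we have

$$gI+W_1\preceq\Gamma\Gamma^*\preceq2(gI+W_1).$$

Lemma 2.1 and $W_1\preceq I$ give $gI+W_1\preceq A_N\preceq(c_N/2)(gI+W_1)$. So $P_NA_N$ has spectrum in $[1/c_N,1]$. Lemma 2.1 also provides the other hypothesis of Lemma 2.2. As $r_0\cdots r_{k-1}=L/t_k\le3^k$, formula (2.4) yields

$$c_0\le2\left(\tfrac34\right)^N+\frac{2L}{4^N(g+1)}+3\left(1-\left(\tfrac34\right)^N\right)\le5.$$

Level $k$ is visited $2^k$ times, and a product with $\Gamma^{-1}$ takes one solve. The total number of solves is at most

$$\sum_{k<N}2^{k+1}\left(\frac L{3^k}+1\right)+2^{N+1}\le6L+4\cdot2^N\le6L+8\sqrt L.$$

(b) Inside the cycle, replace $W_{t_k}$ by $(1+\alpha)^2U_{t_k,\alpha}U_{t_k,\alpha}^*$ with $\alpha=1/(8N+8)$. By (2.2), the last part of Lemma 2.2 applies with $1+\eta=(1+\alpha)^2/(1-\alpha)^2$. The condition number grows by a factor less than $3$. Every visit to a level now takes two rounds, for a total of less than $4\cdot2^N$. ∎

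### 2.4. Interpreting the result

Each CG iteration costs about eight simulations, and the error bound contracts by the factor $(\sqrt5-1)/(\sqrt5+1)<0.39$. No coarse time steps are used, so the method does not have to reproduce the phase of a wave on a coarser grid. Time-dependent $K_l$ include the Gauss–Newton subproblems of nonlinear equations $y'=-G(y)+u$ with monotone $G$.

The two objectives can also be combined. Take $\theta=1$ and add $\frac{\beta^2g}2\sum_l\|y_l-y_{{\rm d},l}\|^2$ to $J$, for any $\beta\ge0$. Let $\mathcal L$ be the all-at-once matrix, so that $\mathcal Ly=v$, and let $Ry=y_L$. The optimality system is

$$\begin{bmatrix}\mathcal L^*\mathcal L+\beta^2I&R^*\\R&-gI\end{bmatrix}\begin{bmatrix}y\\p\end{bmatrix}=\begin{bmatrix}\beta^2y_{\rm d}\\b\end{bmatrix}.\tag{2.5}$$

**Corollary 2.4.** *System (2.5) has a preconditioner that costs $O(L)$ solves and makes MINRES converge at a rate independent of all parameters.*

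*Proof.* Put $H=\mathcal L^*\mathcal L+\beta^2I$ and $\mathcal L_\beta=\mathcal L+\beta I$. Since $\mathcal L+\mathcal L^*\succeq0$, we have the matching inequality $H\preceq\mathcal L_\beta^*\mathcal L_\beta\preceq2H$ of [19].

The matrix $\mathcal L_\beta$ is the all-at-once matrix of the dissipative operators $K_l+(\beta/\tau)I$. Their Gramian is $R(\mathcal L_\beta^*\mathcal L_\beta)^{-1}R^*$. With $P_0$ built for these operators, Theorem 2.3 gives

$$\operatorname{diag}\left((\mathcal L_\beta^*\mathcal L_\beta)^{-1},P_0\right)\simeq\operatorname{diag}\left(H,\,gI+RH^{-1}R^*\right)^{-1}.$$

The preconditioner on the right yields eigenvalues whose moduli lie in $[\frac{\sqrt5-1}2,\frac{\sqrt5+1}2]$ [1]. ∎

## 3. Parallel-scaling analysis for non-self-adjoint problems

From now on $K$ is constant. Theorem 2.3(b) allows the number of rounds to grow with $L$, and we now determine when this is necessary. We say that $K$ has *sector constant* $\sigma\in[1,\infty)$ if

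$$|x^*Kx|\le\sigma\operatorname{Re}x^*Kx\quad\text{for all }x.$$

The value $\sigma=\infty$ stands for plain dissipativity. Self-adjoint $K$ have $\sigma=1$. For incompressible advection–diffusion with Dirichlet conditions, $\sigma$ is at most of the order of one plus the Péclet number. The decisive quantity is

$$\kappa=1+\min\left\{\sigma,\ \frac T\gamma,\ \frac L{\sqrt{1+(2\theta-1)L}}\right\}.\tag{3.1}$$

### 3.1. A preconditioner for sectorial operators

If $L<8(g+1)$, Theorem 2.3(b) already needs only $O(\log(1/\varepsilon))$ rounds. So assume $L\ge8(g+1)$, and put

$$\widehat K=\tau K,\qquad\nu=2\theta-1+1/L,\qquad s_j=2^j/L.$$

Let $q$ be the largest integer with $s_q\le1/(\nu+g)$. Then $2\le q\le2\log_2L$. Define

$$h_0=\sqrt{s_0},\qquad h_j(\lambda)=\frac{\sqrt{s_j}}2\,\frac\lambda{\lambda+s_{j-1}}\quad(0<j<q),\qquad h_q(\lambda)=\frac\lambda{\lambda+s_{q-1}}\left(\sqrt g+\frac{\sqrt{s_q}}{\lambda+s_q}\right)^{-1},$$

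$$P=\sum_{j=0}^qh_j(\widehat K)^*h_j(\widehat K).\tag{3.2}$$

A product with $P$ takes $O(\log L)$ solves with real shifts, in a bounded number of rounds.

**Theorem 3.1.** *If $K$ has sector constant $\sigma$, then $PA$ has condition number $O(\kappa)$. An $\varepsilon$-accurate control can therefore be computed in $O(\sqrt\kappa\log(1/\varepsilon))$ rounds of $O(L)$ solves each.*

*Proof.* See Appendix A. ∎

### 3.2. A matching lower bound

For the lower bound we allow much more than shifted solves. Set $\mathcal V_0=\operatorname{span}\{b\}$ and

$$\mathcal V_{r+1}=\operatorname{span}\{f(K)x,\ f(K^*)x:\ x\in\mathcal V_r,\ f\text{ a polynomial}\}.$$

An *$r$-round method* is any procedure that returns controls $u_1,\dots,u_L\in\mathcal V_r$. Its coefficients may depend on the problem in any way.

Every matrix function of $K$ is a polynomial in $K$. One round may therefore contain any number of shifted solves, or even of complete forward or backward simulations. The model includes the terminal-cost algorithm of [5] with any Krylov method, direct-adjoint loops with time-parallel simulations based on shifted solves, and both of our algorithms.

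**Theorem 3.2.** *Let $T$, $\gamma$, $L$, $\theta$, and $\sigma$ be such that $\kappa\ge136$, and let $0<\varepsilon\le1/270$. There are a real matrix $K$ with sector constant $\sigma$ and a target $b$ for which every $r$-round method that returns an $\varepsilon$-accurate control has*

$$r\ge\frac{\sqrt{\kappa-2}}{82}\log\frac1\varepsilon-\frac32.$$

*Proof.* See Appendix B. ∎

### 3.3. Interpreting the bounds

Together, the two theorems show that the worst-case number of rounds is $\Theta(\sqrt\kappa\log(1/\varepsilon))$. The table gives the order of $\sqrt\kappa$ in the difficult regime $\gamma\le\tau$.

| | Implicit Euler | Crank–Nicolson |
|---|---|---|
| Sector constant $\sigma$ | $\min\{\sqrt\sigma,L^{1/4}\}$ | $\min\{\sqrt\sigma,L^{1/2}\}$ |
| All dissipative $K$ | $L^{1/4}$ | $L^{1/2}$ |

For Crank–Nicolson and $\sigma=\infty$, Algorithm 1 attains the optimal number of rounds with only $O(L\log(1/\varepsilon))$ solves in total.

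**Decreasing the time step.** With $T$ and $\gamma$ fixed, $\kappa\le1+T/\gamma$. The number of rounds stays bounded for all dissipative $K$. For sectorial $K$, the bound is also uniform in $\gamma$.

**Increasing the time horizon.** With $\tau$ and $\gamma$ fixed, the worst-case number of rounds stays bounded if and only if $\sigma<\infty$. The scaling observed in [5] can thus be achieved for every sectorial $K$, but not uniformly over dissipative ones.

**Comparison with tracking.** Tracking has no such obstruction. For $\theta=1$, let $\mathcal L_{\beta,\alpha}$ be the alpha-circulant version of $\mathcal L_\beta$, and let $y=\mathcal L_{\beta,\alpha}^{-1}f$. Then $\|\mathcal L_\beta y-f\|=\alpha\|y_L\|\le\alpha\sqrt L\|f\|/(1-\alpha)$. With $\alpha=1/(4\sqrt L)$, the matching inequality gives $O(\log(1/\varepsilon))$ rounds for every dissipative $K$. Up to the discretization, this is the approach of [15]. Terminal cost is therefore strictly harder to parallelize than tracking.

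**Coupled solves.** Some ParaDiag methods solve coupled state–adjoint systems. These amount to inverting $(sI+K)^*(sI+K)+\beta^2I$ with $\operatorname{Re}s\ge0$. By matching, such a solve can be done to relative accuracy $\eta$ in $O(\log(1/\eta))$ rounds. A method that tolerates errors of size $\eta$ in these solves can thus beat Theorem 3.2 by at most that factor.

## 4. Generalizing past full observation

We now allow arbitrary observation matrices $C$ and $C_T$ in the objective

$$J=\frac\tau2\sum_{l=1}^L\|Cy_l-d_l\|^2+\frac12\|C_Ty_L-b\|^2+\frac{\gamma\tau}2\sum_{l=1}^L\|u_l\|^2.\tag{4.1}$$

In the variables $z_l$, the quadratic part of $2J/g$ is the form $H_L$ of (2.3). Its weights are $Q_l=Q$ for $l<L$ and $Q_L=Q+Q_T$, where

$$Q=(\tau/g)\Psi^*C^*C\Psi,\qquad Q_T=g^{-1}\Psi^*C_T^*C_T\Psi.$$

In this section, solves also include products with the observation matrices and inversions of

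$$\begin{bmatrix}E-\zeta F&I\\-\Psi^{-*}Q\Psi^{-1}&(E-\zeta F)^*\end{bmatrix},\qquad|\zeta|<1.\tag{4.2}$$

For $\zeta=0$ we also allow $Q+Q_T$ in place of $Q$. These are the usual coupled systems of tracking ParaDiag [5], and they are sparse when $K$, $C$, and $C_T$ are.

**Theorem 4.1.** *Let $K$ be dissipative, and let $C$, $C_T$, $T$, $\gamma$, $\theta\in[\frac12,1]$, and $L\ge2$ be arbitrary. A control with*

$$J(v)-J^\star\le\varepsilon^2\,(J(0)-J^\star)$$

*can be computed with $O(L\log^3L\,\log(1/\varepsilon))$ solves in $O(\sqrt L\log^cL\,\log(1/\varepsilon))$ rounds. The exponent $c$ and the hidden constants are absolute.*

*Proof.* See Appendix C. ∎

The algorithm uses time-periodic solves for the interior of the interval. It corrects the initial and the final condition by one horizon recursion each. By duality, it also handles boundary and localized controls.

**Corollary 4.2.** *Consider (4.1) with $C=I$ and $C_T=0$, for the equation $y'=-Ky+Bu$ with dissipative $K$ and arbitrary $B$. The error $\|y-y^\star\|^2+\gamma\|u-u^\star\|^2$ can be reduced by a factor $\varepsilon^2$ at the cost stated in Theorem 4.1, with $K^*$ and $B^*$ replacing $K$ and $C$ in the solves.*

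*Proof.* Write the scheme as $\mathcal Ly=\tau(I\otimes B)u$. The optimality conditions are $y=d-\mathcal L^*p$ and $u_l=(\tau/\gamma)B^*p_l$, with

$$\left(\mathcal L\mathcal L^*+(\tau^2/\gamma)\,I\otimes BB^*\right)p=\mathcal Ld.$$

After reversing time and substituting $z_l=E^*p_l$, this matrix is $H_L$ for the pair $(K^*,B^*)$. The squared energy norm of the error in $p$ equals the stated error. Appendix C solves systems with $H_L$ in this norm for any right-hand side. ∎

## 5. Conclusions

For dissipative equations, terminal-cost control costs a bounded number of simulations per digit of accuracy, whatever the regularization. Its parallel complexity is governed by the single quantity (3.1). Partial observation or partial control can be handled in nearly linear work and about $\sqrt L$ rounds.

These results count exact spatial solves, and we report no numerical experiments. For wave problems, the complex-shifted solves are of Helmholtz type and may themselves be expensive. The effects of inexact solves and of rounding, particularly for small $\alpha$, remain to be studied.

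Three theoretical questions are left open:

- Theorem 3.2 does not cover exact coupled solves, or solves that join many time steps. We do not know how much these can help.
- Theorem 4.1 requires constant coefficients, and either full control or full observation.
- For nonlinear equations, we bound the cost of each Gauss–Newton step but not the number of steps.

## Appendix A. Proof of Theorem 3.1

Put $\delta=1/L$, $\psi(\lambda)=(1+\theta\lambda)^{-1}$, and $\varphi(\lambda)=(1-(1-\theta)\lambda)\psi(\lambda)$. Then $\Psi=\psi(\widehat K)$ and $\Phi=\varphi(\widehat K)$. For $\operatorname{Re}\lambda\ge0$, define $w(\lambda)=|\psi|^2\sum_{k<L}|\varphi|^{2k}$. Bounding this sum both by $L$ and by the geometric series gives

$$w(\lambda)\le\min\left\{\frac L{1+|\lambda|^2/4},\ \frac1{2\operatorname{Re}\lambda+(2\theta-1)|\lambda|^2}\right\}\lesssim\frac1{\delta+\operatorname{Re}\lambda+\nu|\lambda|^2}.\tag{A.1}$$

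**The largest eigenvalue.** Let $\operatorname{Re}\lambda\ge0$. For $0<j<q$ we have $|h_j|^2\le\min\{s_j,|\lambda|^2/s_j\}$. Summing over the dyadic $s_j$ gives

$$\sum_{j<q}|h_j|^2\lesssim\min\{1/g,\ \delta+|\lambda|\}.$$

The two terms in the bracket defining $h_q$ are a positive number and a number with positive real part. The bracket is thus at least as large in modulus as either term. Hence $|h_q|^2\le\min\{1/g,4|\lambda|^2/s_q\}$. Using $1/s_q\le2(\nu+g)$ and $\min\{1/g,g|\lambda|^2\}\le|\lambda|$, we obtain

$$\sum_{j\le q}|h_j|^2\lesssim\min\{1/g,\ \delta+|\lambda|+\nu|\lambda|^2\}.$$

On the numerical range of $\widehat K$, this bound, (A.1), and $w\le L$ give

$$(g+w)\sum_j|h_j|^2\lesssim1+\min\left\{\frac Lg,\ \frac{|\lambda|}{\delta+\operatorname{Re}\lambda+\nu|\lambda|^2}\right\}\le1+\min\left\{\frac Lg,\ \sigma,\ \frac1{\sqrt{\delta\nu}}\right\}=\kappa.$$

Let $h$ be the column of the $h_j$, and let $a$ be the row $(\sqrt g,\psi,\psi\varphi,\dots,\psi\varphi^{L-1})$. Then $P=h(\widehat K)^*h(\widehat K)$ and $A=a(\widehat K)a(\widehat K)^*$, so that

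$$\lambda_{\max}(PA)=\|(ha)(\widehat K)\|^2.$$

The Crouzeix–Palencia theorem [7] states that $\|G(\widehat K)\|\le(1+\sqrt2)\max\|G(\lambda)\|$, where the maximum is over the numerical range of $\widehat K$ and $G$ is any matrix-valued rational function without poles there. Since $\|h(\lambda)a(\lambda)\|^2=(g+w)\sum_j|h_j|^2$, we conclude that $\lambda_{\max}(PA)\lesssim\kappa$.

**The smallest eigenvalue.** Let $f_j=\sqrt{s_j}/(\lambda+s_j)$ for $j<q$, and $f_q=\sqrt g+\sqrt{s_q}/(\lambda+s_q)$. With $e_j=s_j/(\lambda+s_j)$, we have

$$f_0h_0=e_0,\qquad f_jh_j=e_j-e_{j-1}\quad(0<j<q),\qquad f_qh_q=1-e_{q-1}.$$

Thus $\sum_jf_jh_j=1$. Put $S=\sum_jf_j(\widehat K)f_j(\widehat K)^*$. Cauchy–Schwarz gives $|p^*x|^2\le(p^*Sp)(x^*Px)$, and the choice $p=S^{-1}x$ shows that $P\succeq S^{-1}$. It suffices to prove $S\lesssim A$, which follows from

$$\sum_{j\le q}s_j(s_jI+\widehat K)^{-1}(s_jI+\widehat K)^{-*}\lesssim W_L.\tag{A.2}$$

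Let $\rho=1-\delta$ and $\zeta=\rho e^{i\omega}$. The matrices $\Psi\Phi^k\Phi^{*k}\Psi^*$ decrease with $k$, so those with $k\ge L$ are at most $W_L/L$. By Parseval's identity,

$$\frac1{2\pi}\int_{-\pi}^\pi(E-\zeta F)^{-1}(E-\zeta F)^{-*}\,d\omega=\sum_{k\ge0}\rho^{2k}\Psi\Phi^k\Phi^{*k}\Psi^*\preceq2W_L.\tag{A.3}$$

We have $E-\zeta F=(1-\zeta)I+(\theta+(1-\theta)\zeta)\widehat K$. Dissipativity gives $\|(sI+\widehat K)x\|\ge\max\{s\|x\|,\|\widehat Kx\|\}$ for $s>0$. There are two cases.

- If $s_j\le1$, take $\omega\in(s_j/2,s_j]$. Then $|1-\zeta|\le2s_j$, so $\|(E-\zeta F)x\|\le3\|(s_jI+\widehat K)x\|$.
- If $s_j>1$, take $\pi-\omega\in(1/(2s_j),1/s_j]$. Then $|\theta+(1-\theta)\zeta|\le\nu+1/s_j\le2/s_j$, so $\|(E-\zeta F)x\|\le(4/s_j)\|(s_jI+\widehat K)x\|$.

In both cases, inverting the corresponding matrix inequality shows that the integral over the chosen interval is at least $1/32$ times the $j$th term of (A.2). The intervals are disjoint, so (A.3) implies (A.2).

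The condition number is therefore $O(\kappa)$. The count of rounds follows from the CG bound and (2.2). ∎

## Appendix B. Proof of Theorem 3.2

We embed the classical chain example for first-order methods [17] in a family of delay lines. Let $n=\lfloor\kappa-1\rfloor\ge135$ and $a=n/L$. By (3.1),

$$n\le\sigma,\qquad g\le L/n,\qquad a\le1,\qquad(2\theta-1)n^2\le L.\tag{B.1}$$

**The operator.** Let $D$ be a real square matrix with $\|D\|\le1$, and let $\rho^2=(n-1)/(n+1)$. On block vectors $p=(p_0,\dots,p_{n-1})$, define

$$Vp=\rho\,(Dp_1,p_2,\dots,p_{n-1},0),\qquad\widehat K=\tau K=a(I+V)(I-V)^{-1}.$$

For $x=(I-V)p$, we have

$$\operatorname{Re}x^*\widehat Kx=a(\|p\|^2-\|Vp\|^2),\qquad|x^*\widehat Kx|\le a(\|p\|^2+\|Vp\|^2).$$

As $\|V\|\le\rho$, the matrix $K$ has sector constant $(1+\rho^2)/(1-\rho^2)=n\le\sigma$.

**A single delay line.** First let $D$ be the scalar $1$. Since $V^n=0$, the diagonal matrix $X=(2a)^{-1}\sum_{k<n}V^kV^{*k}$ satisfies $2a(X-VXV^*)=I$. Also $\|X\|\le L/2$ and

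$$X_{00}=\frac{(n+1)(1-\rho^{2n})}{4a}\ge\frac{n(1-e^{-2})}{4a}\ge\frac L5.$$

The matrix $W=(I-V)X(I-V)^*$ therefore solves $\widehat KW+W\widehat K^*=I$. It satisfies $\|W\|\le2L$ and $\|\widehat KW\widehat K^*\|\le2n^2/L\le2L$. By (B.1),

$$EWE^*-FWF^*=I+(2\theta-1)\widehat KW\widehat K^*$$

lies between $I$ and $3I$. The spectral radius of $\Phi$ is less than one, so this Stein equation gives

$$W_\infty\preceq W\preceq3W_\infty,\qquad W_\infty=\sum_{k\ge0}\Psi\Phi^k\Phi^{*k}\Psi^*.$$

In particular, $\sum_{k\ge0}\Phi^k\Phi^{*k}=EW_\infty E^*\preceq EWE^*\preceq8LI$. Therefore

$$\sum_{k\ge L}\|\Phi^{*k}\Psi^*p\|^2\le8L\,\|\Phi^{*L}\Psi^*p\|^2\le8\,p^*W_Lp,$$

and $W\preceq27W_L$. The zeroth entry of $(I-V)^*p$ is $p_0$, so

$$p^*W_Lp\ge\frac{X_{00}}{27}|p_0|^2\ge\frac L{135}|p_0|^2.\tag{B.2}$$

Write $p=(p_0,p')$. With $w$ as in Appendix A, we have

$$p^*W_Lp=\|U_L^*p\|^2=w(a)|p_0|^2+\Omega(p_0,p'),$$

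where the quadratic form $\Omega$ collects the entries $1,\dots,n-1$ of all vectors in $U_L^*p$. Define

$$\mu_0=\min_{p'}\Omega(1,p'),\qquad\mu=\min_{p'}\left(\Omega(1,p')+g\|p'\|^2\right),\qquad\mu_1=g+w(a).$$

By (A.1), $w(a)\le L/(2n)\le L/270$. Together with (B.1), (B.2), and $W_L\preceq LI$, this gives

$$\frac L{270}\le\mu_0\le\mu\le L,\qquad\mu_1\le\frac{3L}{2n}.$$

Define $\xi>0$ by $\sinh^2(\xi/2)=\mu_1/\mu$. Then $\xi\le2\sqrt{405/n}\le41/\sqrt n$.

**A chain of delay lines.** Let $r$ be the largest integer smaller than $\frac{\sqrt n}{82}\log\frac1\varepsilon-\frac32$. If $r<0$, there is nothing to prove. Otherwise set $m=r+1$, and define $D$ on $\mathbb C^{m+1}$ by

$$(D^*x)_i=\tfrac12(x_i-x_{i+1})\quad(0\le i<m),\qquad(D^*x)_m=\tfrac12\sqrt{1-e^{-\xi}}\;x_m.$$

Then $\|D\|\le1$. Take $b=(e_0,0,\dots,0)$, where $e_0$ is the first unit vector.

Let $p'_{(i)}$ collect the $i$th coordinates of $p_1,\dots,p_{n-1}$. Under any polynomial in $V^*$, these coordinates behave as in the scalar case, with $p_0$ replaced by $(D^*p_0)_i$. Hence

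$$p^*Ap=\mu_1\|p_0\|^2+\sum_{i=0}^m\left(\Omega\big((D^*p_0)_i,p'_{(i)}\big)+g\|p'_{(i)}\|^2\right).$$

The $i$th value of $\Omega$ is the squared norm of the part of $U_L^*p$ that lies in coordinate $i$ of the blocks $1,\dots,n-1$.

Eliminating $p'$ from $Ap^\star=b$ leaves $(\mu_1I+\mu DD^*)p_0^\star=e_0$. Substitution shows that the solution is

$$(p_0^\star)_i=x_0e^{-i\xi},\qquad x_0=\frac4{\mu(e^\xi-1)}=b^*A^{-1}b.$$

The part of $v^\star=U_L^*p^\star$ in coordinate $m$ thus has squared norm at least

$$\mu_0|(D^*p_0^\star)_m|^2=\frac{\mu_0}\mu\,e^{-(2m+1)\xi}x_0\ge\frac{e^{-(2r+3)\xi}}{270}\,x_0>\frac\varepsilon{270}\,x_0\ge\varepsilon^2x_0.\tag{B.3}$$

**Counting rounds.** Polynomials in $K$ and $K^*$ are polynomials in $V$ and $V^*$, respectively. The matrix $D^*$ does not raise the largest nonzero coordinate of a vector, while $D$ raises it by at most one. Each block of a power of $V$ contains $D$ at most once.

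By induction, all vectors in $\mathcal V_r$ are supported on the coordinates $0,\dots,r$ of their blocks. They vanish in coordinate $m$, so (B.3) shows that no $r$-round method is $\varepsilon$-accurate. As $n\ge\kappa-2$, the theorem follows. ∎

## Appendix C. Proof of Theorem 4.1

We use a standard property of Chebyshev iteration. Given a preconditioner with known spectral bounds and condition number $c$, it produces in $O(\sqrt c\log(2/\eta))$ steps a fixed positive definite approximate inverse whose preconditioned spectrum lies in $[1-\eta,1]$.

**Step 1: periodic problems.** For sequences of period $n\ge2$, define

$$\mathcal C_n(z)=\sum_{l\in\mathbb Z_n}\left(\|z_l-(1-\tfrac1n)\Phi z_{l-1}\|^2+z_l^*Qz_l\right),$$

$$\mathcal N_n(z)=\sum_{l\in\mathbb Z_n}\left(\|z_l-\Phi z_{l-1}\|^2+z_l^*Qz_l+n^{-2}\|z_l\|^2\right).$$

Since $\Phi$ is a contraction, $n^{-2}\|z\|^2\le\mathcal C_n(z)$. The triangle inequality then gives $\frac12\mathcal C_n\le\mathcal N_n\le5\mathcal C_n$.

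An FFT splits $\mathcal C_n$ into the blocks $(I-\zeta\Phi)^*(I-\zeta\Phi)+Q$ with $|\zeta|=1-1/n$. Each block is inverted by (4.2), with a product by $E^*$ before and by $E$ after. So $\mathcal C_n^{-1}$ costs $O(n)$ solves in $O(1)$ rounds.

Let $Rz=z_0$ and $G_n=R\mathcal C_n^{-1}R^*$. Then $x^*G_n^{-1}x=\min\{\mathcal C_n(z):z_0=x\}$. We claim that

$$G_m\lesssim G_n\lesssim\frac nm\,G_m\quad(2\le m\le n),\qquad G_2^{-1}\simeq I+Q.\tag{C.1}$$

The last statement follows from $\mathcal N_2(z)\ge z_0^*(\frac14I+Q)z_0$ and from testing with $z_1=0$.

For the first, let $z$ have period $m$ or $n$. Put $h=\lfloor m/2\rfloor$, $\chi_l=\max\{0,1-|l|/h\}$, and $w_l=\chi_lz_l$. We can regard $w$ as one period of a sequence of either period, and $w_0=z_0$. The identity

$$w_l-\Phi w_{l-1}=\chi_{l-1}(z_l-\Phi z_{l-1})+(\chi_l-\chi_{l-1})z_l$$

shows that

$$\mathcal N_m(w)+\mathcal N_n(w)\lesssim\sum_{-h<l\le h}\left(\|z_l-\Phi z_{l-1}\|^2+z_l^*Qz_l+m^{-2}\|z_l\|^2\right).\tag{C.2}$$

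If $z$ has period $m$, the right side is at most $\mathcal N_m(z)$. This gives $G_n^{-1}\lesssim G_m^{-1}$. If $z$ has period $n$, contractivity gives

$$\|z_l\|\le\min_i\|z_i\|+\sum_{i\in\mathbb Z_n}\|z_i-\Phi z_{i-1}\|,\qquad\text{so}\qquad\|z_l\|^2\le2n\,\mathcal N_n(z).$$

The right side of (C.2) is then $O(n/m)\,\mathcal N_n(z)$. This gives $G_m^{-1}\lesssim(n/m)G_n^{-1}$ and proves (C.1).

**Step 2: inverting $G_n$.** Let $m_k=2^{(3/2)^k-1}$ and $n_k=\max\{2,\lceil n/m_k\rceil\}$. Stop at the first $k$ with $m_k\ge n$, which happens after $O(\log\log(2n))$ levels. On that last level, use $I+Q$ as the preconditioner.

On every other level, run Chebyshev iteration for $G_{n_k}$, preconditioned by level $k+1$, until the condition number is at most $2$. By (C.1), this takes at most $c\sqrt{n_k/n_{k+1}}$ steps, with $c$ absolute. Both $G_{n_k}$ and level $k+1$ are thus applied at most

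$$c^{k+1}\sqrt{n/n_{k+1}}\le c^{k+1}\sqrt{\min\{n,m_{k+1}\}}$$

times in total. Before the last level, $n_k\le2n/m_k$ and $m_{k+1}=\sqrt2\,m_k^{3/2}$. The number of solves is therefore $O\big(n\sum_kc^km_k^{-1/4}\big)=O(n)$, and the number of rounds is $\sqrt n\log^{O(1)}(2n)$.

Another $O(\log n)$ Chebyshev steps give a matrix $S$ with $\|I-SG_n\|_{G_n}\le1/n$.

**Step 3: zero values at both ends.** Renumber the steps in $H_n$ as $1,\dots,n$, and let $\mathcal D_n$ be the restriction of $H_n$ to $z_n=0$. Identify its domain with the periodic sequences in $\ker R$. On this space, contractivity gives

$$n^{-2}\|z\|^2\le\sum_l\|z_l-\Phi z_{l-1}\|^2,$$

so $\mathcal D_n\simeq\mathcal C_n$ there. The $\mathcal C_n$-orthogonal projection onto $\ker R$ is $\Pi=I-\mathcal C_n^{-1}R^*G_n^{-1}R$. We approximate it by

$$\widetilde\Pi=(I-R^*R)(I-\mathcal C_n^{-1}R^*SR),$$

which is also a projection onto $\ker R$.

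By (C.1), $\mathcal C_n(R^*x)\lesssim x^*(I+Q)x\lesssim n\,x^*G_n^{-1}x$. Hence $\|R^*R\|_{\mathcal C_n}\lesssim\sqrt n$. Moreover,

$$\widetilde\Pi-\Pi=(I-R^*R)\,\mathcal C_n^{-1}R^*(I-SG_n)G_n^{-1}R.$$

The factor following $I-R^*R$ has $\mathcal C_n$-norm at most $1/n$. Therefore $\|\widetilde\Pi\|_{\mathcal C_n}\lesssim1$. For every $f$, it follows that

$$f^*\widetilde\Pi\,\mathcal C_n^{-1}\widetilde\Pi^*f=\sup_z\frac{|f^*\widetilde\Pi z|^2}{\mathcal C_n(z)}\simeq\sup_{z\in\ker R}\frac{|f^*z|^2}{\mathcal D_n(z)}.$$

This is the fictitious-space argument of [18]. We have obtained a preconditioner for $\mathcal D_n$ with bounded condition number. It costs $O(n\log n)$ solves in $\sqrt n\log^{O(1)}(2n)$ rounds.

**Step 4: the final state.** Let $Z_t=Y_t^{-1}$, with $Y_t$ from Lemma 2.1. Then $x^*Z_tx$ is the minimum of $H_t(z)$ over sequences with last entry $x$. Denote the minimizer by $\mathcal E_tx$.

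The sequence $(0,\dots,0,x)$ has energy $x^*Z_1x$, where $Z_1=I+Q+Q_T$. By Lemma 2.1, this is at most $t\,x^*Z_tx$. The minimizer differs from this sequence by the solution of a system with $\mathcal D_t$, whose energy is at most the same amount. Solve that system to relative accuracy $L^{-2}$ with $O(\log L)$ Chebyshev steps, preconditioned by Step 3. This gives a linear extension $\widetilde{\mathcal E}_t$ with

$$H_t\big((\widetilde{\mathcal E}_t-\mathcal E_t)x\big)\le L^{-3}\,x^*Z_tx.\tag{C.3}$$

The error has last entry zero, so it is $H_t$-orthogonal to $\mathcal E_tx$. Consequently,

$$Z_t\preceq\widetilde Z_t:=\widetilde{\mathcal E}_t^*H_t\widetilde{\mathcal E}_t\preceq(1+L^{-3})Z_t.$$

A product with $\widetilde Z_t$ costs $O(t\log^2L)$ solves in $\sqrt t\log^{O(1)}(2L)$ rounds.

Now put $N=\lceil\log_4L\rceil$, $t_k=\lceil L/4^k\rceil$, and $A_k=t_kZ_{t_k}$. Lemma 2.1 gives $A_{k+1}\preceq A_k\preceq(t_k/t_{k+1})A_{k+1}$. The last matrix, $A_N=Z_1$, is inverted by (4.2) with $\zeta=0$. Formula (2.4) gives $c_0\le1+3N/4$.

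Applying Lemma 2.2 with $\widetilde A_k=t_k\widetilde Z_{t_k}$ and rescaling, we obtain a matrix $P_Z$ with

$$Z_L^{-1}/\log L\lesssim P_Z\lesssim Z_L^{-1}.$$

Level $k$ is visited $2^k$ times. Since $\sum_k2^kt_k=O(L)$ and $\sum_k2^k\sqrt{t_k}=O(\sqrt L\log L)$, a product with $P_Z$ costs $O(L\log^2L)$ solves in $\sqrt L\log^{O(1)}(2L)$ rounds.

**Step 5: assembling the preconditioner.** We finish as in substructuring methods [6]. Every $z$ can be written uniquely as $z=w+\widetilde{\mathcal E}_Lx$ with $w_L=0$. By orthogonality and (C.3),

$$H_L(z)=\mathcal D_L\big(w+(\widetilde{\mathcal E}_L-\mathcal E_L)x\big)+x^*Z_Lx\simeq\mathcal D_L(w)+x^*Z_Lx.$$

Hence $H_L^{-1}\simeq\mathcal D_L^{-1}+\widetilde{\mathcal E}_LZ_L^{-1}\widetilde{\mathcal E}_L^*$, where $\mathcal D_L^{-1}$ is extended by zero. Replace $\mathcal D_L^{-1}$ by the preconditioner of Step 3, and $Z_L^{-1}$ by $P_Z$. The result preconditions $H_L$ with condition number $O(\log L)$.

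CG therefore reduces the energy norm of the error by a factor $\varepsilon$ in $O(\sqrt{\log L}\,\log(1/\varepsilon))$ iterations. Since $J(v)-J^\star=\frac g2H_L(z-z^\star)$, the theorem follows. ∎

## References

[1] O. Axelsson and M. Neytcheva, *Eigenvalue estimates for preconditioned saddle point matrices*, Numer. Linear Algebra Appl., 13 (2006), pp. 339–360.

[2] O. Axelsson and P. S. Vassilevski, *Algebraic multilevel preconditioning methods. I*, Numer. Math., 56 (1989), pp. 157–177.

[3] A. T. Barker and A. Drăgănescu, *Algebraic multigrid preconditioning of the Hessian in PDE-constrained optimization*, arXiv:2001.11533.

[4] A. Beigl, J. Sogn, and W. Zulehner, *Robust preconditioners for multiple saddle point problems and applications to optimal control problems*, SIAM J. Matrix Anal. Appl., 41 (2020), pp. 1590–1615.

[5] A. Bouillon, G. Samaey, and K. Meerbergen, *On generalized preconditioners for time-parallel parabolic optimal control*, SIAM J. Sci. Comput., 46 (2024), pp. A2298–A2323.

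[6] J. H. Bramble, J. E. Pasciak, and A. H. Schatz, *The construction of preconditioners for elliptic problems by substructuring. I*, Math. Comp., 47 (1986), pp. 103–134.

[7] M. Crouzeix and C. Palencia, *The numerical range is a $(1+\sqrt2)$-spectral set*, SIAM J. Matrix Anal. Appl., 38 (2017), pp. 649–655.

[8] P. Y. Fung and S. Y. Hon, *A diagonalization-based preconditioner for Crank–Nicolson discretized parabolic optimal control problems*, arXiv:2612.23987.

[9] M. J. Gander, F. Kwok, and J. Salomon, *ParaOpt: A parareal algorithm for optimality systems*, SIAM J. Sci. Comput., 42 (2020), pp. A2773–A2802.

[10] M. J. Gander and S.-L. Wu, *Convergence analysis of a periodic-like waveform relaxation method for initial-value problems via the diagonalization technique*, Numer. Math., 143 (2019), pp. 489–527.

[11] G. Garai, *Continuous two-sided ParaDiag convergence for parabolic optimal control*, arXiv:2612.17431.

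[12] R. Glowinski, J.-L. Lions, and J. He, *Exact and Approximate Controllability for Distributed Parameter Systems*, Cambridge University Press, 2008.

[13] G. Grimm, M. J. Messina, S. E. Tuna, and A. R. Teel, *Model predictive control: For want of a local control Lyapunov function, all is not lost*, IEEE Trans. Automat. Control, 50 (2005), pp. 546–558.

[14] S. Y. Hon, P. Y. Fung, and X.-L. Lin, *An optimal diagonalization-based preconditioner for parabolic optimal control problems*, SIAM J. Matrix Anal. Appl., 47 (2026), pp. 214–243.

[15] X.-L. Lin and S.-L. Wu, *A parallel-in-time preconditioner for Crank–Nicolson discretization of a parabolic optimal control problem*, J. Comput. Appl. Math., 451 (2024), 116106.

[16] K.-A. Mardal, J. Sogn, and S. Takacs, *A robust and time-parallel preconditioner for parabolic reconstruction problems using isogeometric analysis*, arXiv:2407.17964.

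[17] A. S. Nemirovsky and D. B. Yudin, *Problem Complexity and Method Efficiency in Optimization*, Wiley, 1983.

[18] S. V. Nepomnyaschikh, *Mesh theorems on traces, normalizations of function traces and their inversion*, Soviet J. Numer. Anal. Math. Modelling, 6 (1991), pp. 223–242.

[19] J. W. Pearson, M. Stoll, and A. J. Wathen, *Regularization-robust preconditioners for time-dependent PDE-constrained optimization problems*, SIAM J. Matrix Anal. Appl., 33 (2012), pp. 1126–1152.

[20] S.-L. Wu and T. Zhou, *Diagonalization-based parallel-in-time algorithms for parabolic PDE-constrained optimization problems*, ESAIM Control Optim. Calc. Var., 26 (2020), 88.
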